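\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\CW}{C_{\mathsf{Wyner}}}
\newcommand{\Esc}{E_{\mathsf{sc}}}
\newcommand{\Hel}{\mathrm{Hel}}
\newcommand{\dotle}{\mathrel{\dot{\le}}}
\newcommand{\dotge}{\mathrel{\dot{\ge}}}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

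\begin{document}
\title{Exact Exponents for Wyner's Common Information under R\'enyi Divergence Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the best accuracy of distributed source simulation at a fixed rate of common randomness. For every finite source, every rate and every order $\alpha\in(0,\infty]$, we give a single-letter formula for the minimum normalized R\'enyi divergence between the synthesized and target distributions. We also determine the exact strong converse exponent under the total variation distance. These converses hold at every blocklength. For total variation and for $\alpha\le1$, the results hold on arbitrary Polish alphabets. Above Wyner's common information the divergence vanishes exponentially fast. For doubly symmetric binary sources with crossover probability at most $0.2$, we prove that the random coding exponent is the exact exponent on an interval of such rates. For crossover probability at least $0.3$, we prove that it is suboptimal at all rates slightly above the common information.
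\end{abstract}

\section{Introduction}

How accurately can two separated processors imitate a pair of correlated sources when the rate of their shared randomness is fixed in advance? Wyner \cite{Wyner} found the rate at which the answer changes. For a target distribution $\pi=\pi_{XY}$, the smallest rate at which the normalized relative entropy can be made to vanish is
\begin{equation}
\CW=\inf_{P_{WXY}:\,P_{XY}=\pi,\ X-W-Y}I(XY;W).
\end{equation}
Yu and Tan \cite{YT18} replaced the relative entropy by the R\'enyi divergence of order $\alpha$. For finite alphabets and $\alpha\in(0,1]$, they showed that the threshold is still $\CW$. They also showed that the divergence decays exponentially in the blocklength above the threshold and grows linearly below it. The last fact came from an exponential strong converse under the total variation (TV) distance. Their claim for $\alpha\in(1,2]$ was corrected in \cite{YTcorr}, where it was replaced by upper and lower bounds on the threshold. Yu has since shown that the upper bound is tight for the doubly symmetric binary source (DSBS) \cite{Yu24}, and at $\alpha=\infty$ for all finite sources \cite{Yu26}. At that order the threshold is the exact common information \cite{YT20}. These works concern the location of the threshold. The exponents that they give on either side of it are only bounds.

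More is known for the related problem of channel resolvability. There the normalized R\'enyi divergence was studied in \cite{YT19}, and the exact strong converse exponent was found by He, Pradhan and Winter \cite{HPW}. Hayashi \cite{Hayashi} gave an exponent for the decay of the relative entropy, which is exact for the i.i.d.\ ensemble \cite{PTM}. In resolvability, however, the channel is given and memoryless. In source simulation the two processors are arbitrary, so converses for resolvability do not apply.

\subsection{Main Contributions}

We strengthen the theorems of \cite{YT18} by computing the exponents.

First, we determine the minimum normalized R\'enyi divergence as a function of the rate, at all orders, and the exact strong converse exponent under the TV distance. The latter is at least twice the exponent obtained in \cite{YT18}. For $\alpha\le1$ and for TV we use the change-of-measure method of Gu and Effros \cite{GE} and Tyagi and Watanabe \cite{TW}. As in the source coding exponents of Takeuchi and Watanabe \cite{TaW} and Watanabe \cite{Wat}, the violation of a Markov constraint becomes part of the answer. For $\alpha>1$ we use the opposite-order coupling of Yu \cite{Yu26}. That coupling preserves conditional mutual information, and its auxiliary variable does not depend on the cost. It therefore single-letterizes a nonlinear minimax problem in one step.

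Second, we study the exponent of decay above $\CW$. For strongly correlated DSBSes we prove a converse over all codes that meets the random coding exponent on an interval of rates. To our knowledge, no matching converse was known for these sources. The proof extracts one rectangle from the code and counts its pairs at two Hamming distances. The counting bounds are local forms of small-set expansion \cite{OPS,YTbook}. One of them uses Marton's sequential coupling \cite{Marton} under an information constraint, in the spirit of Bai, Wu and \"Ozg\"ur \cite{BWO}. We also show that the random coding exponent is not the answer for weakly correlated DSBSes. The exponent of decay for a general source is not determined here.

\subsection{Notation}

Logarithms are natural and $[x]^+=\max\{x,0\}$. We write $Z=(X,Y)$ and $\calZ=\calX\times\calY$. Alphabets, including those of auxiliary variables, are finite or Polish. The class of sequences of type $T$ is $\calT_T$. The relations $\doteq$, $\dotle$ and $\dotge$ hold up to factors polynomial in $n$.

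For distributions with densities $p$ and $q$, the TV distance is $|P-Q|=1-\int\min\{p,q\}$, and $\Hel^2(P,Q)=\int(\sqrt p-\sqrt q)^2$. The R\'enyi divergence is
\[
D_\alpha(P\|Q)=\frac1{\alpha-1}\log\int p^\alpha q^{1-\alpha},
\]
with the usual extensions $D_1=D$ and $D_\infty$. It is nondecreasing in $\alpha$ and satisfies \cite{vEH}
\begin{equation}
\Hel^2(P,Q)\le D_{1/2}(P\|Q)\le\max\{1,1/\alpha\}\,D_\alpha(P\|Q).\label{eq:hel}
\end{equation}

\subsection{Problem Formulation}

An \emph{$(n,R)$-code} consists of a uniform random variable $M$ with at most $\e^{nR}$ values and two random mappings $P_{X^n|M}$ and $P_{Y^n|M}$. It synthesizes
\[
P_{Z^n}=\sum_jP_M(j)\,P_{X^n|M=j}\times P_{Y^n|M=j}.
\]
For $R\ge0$, let
\[
D^*_\alpha(n,R):=\inf D_\alpha(P_{Z^n}\|\pi^n),\qquad \mathrm{TV}^*(n,R):=\inf|P_{Z^n}-\pi^n|,
\]
where the infima are over all $(n,R)$-codes. None of our converses uses the uniformity of $M$. All results therefore remain true if $P_M$ is allowed to be arbitrary.

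\section{Main Results}

For a distribution $Q=Q_{WXY}$, define
\begin{align}
a(Q)&:=I_Q(X;Y|W),\\
b_R(Q)&:=D(Q_Z\|\pi)+[I_Q(Z;W)-R]^+=\max\big\{D(Q_Z\|\pi),\ D(Q_{Z|W}\|\pi|Q_W)-R\big\}.
\end{align}
The first quantity measures the failure of conditional independence. The second adds the shortage of rate to the mismatch with the target. For $\alpha\ne1$ put
\[
G_\alpha(Q):=b_R(Q)+\frac{\alpha}{1-\alpha}\,a(Q),
\]
where the coefficient is $-1$ at $\alpha=\infty$.

For $P=P_WP_{X|W}P_{Y|W}$, let $\calC(P)$ be the set of $Q_{WXY}$ with $Q_{WX}=P_{WX}$ and $Q_{WY}=P_{WY}$. Every such $Q$ satisfies $D(Q\|P)=a(Q)$. Let $\calP_\pi$ be the set of such $P$ with $\calW$ finite and $P_Z\ll\pi$. Define
\begin{equation}
\Delta_\alpha(R):=\begin{cases}
\displaystyle\inf_QG_\alpha(Q),&0<\alpha<1,\\[1ex]
\displaystyle\inf_{Q:\,a(Q)=0}b_R(Q),&\alpha=1,\\[1ex]
\displaystyle\inf_{P\in\calP_\pi}\ \max_{Q\in\calC(P)}G_\alpha(Q),&1<\alpha\le\infty.
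\end{cases}\label{eq:Delta}
\end{equation}

\begin{thm}[Minimum R\'enyi Divergence]\label{thm:renyi}
Let $\alpha\in(0,\infty]$. Let the alphabets be Polish if $\alpha\le1$ and finite if $\alpha>1$. For every $R\ge0$, we have $D^*_\alpha(n,R)\ge n\Delta_\alpha(R)$ for all $n$, and
\begin{equation}
\lim_{n\to\infty}\frac1nD^*_\alpha(n,R)=\Delta_\alpha(R).
\end{equation}
For finite alphabets, the infima in \eqref{eq:Delta} are attained with $|\calW|\le|\calX||\calY|+1$, and $D^*_\alpha(n,R)=n\Delta_\alpha(R)+O(\log n)$ if $\alpha\neq1$.
\end{thm}

\begin{rem}
The thresholds are the points where these functions reach zero. For $\alpha\le1$, Theorem \ref{thm:tv} below shows that $\Delta_\alpha(R)=0$ exactly when $R\ge\CW$. For $\alpha>1$, the choice $Q=P$ shows that the inner maximum can vanish only if $P_Z=\pi$. In that case $D(Q_Z\|\pi)\le a(Q)$ on $\calC(P)$, so the maximum vanishes exactly when
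\[
R\ge\max_{Q\in\calC(P)}\Big\{D(Q_{Z|W}\|\pi|Q_W)-\frac{\alpha}{\alpha-1}a(Q)\Big\}.
\]
The right side is the objective function of the upper bound in \cite{YTcorr}.
\end{rem}

The corresponding quantity for the TV distance is
\begin{equation}
\Esc(R):=\inf_Q\max\{a(Q),b_R(Q)\}.\label{eq:Esc}
\end{equation}

\begin{thm}[Exact Strong Converse Exponent]\label{thm:tv}
Let the alphabets be Polish and $R\ge0$.
\begin{enumerate}
\item[(i)] We have $\mathrm{TV}^*(n,R)\ge1-\e^{-n\Esc(R)}$ for all $n$, and
\[
\lim_{n\to\infty}-\frac1n\log\big(1-\mathrm{TV}^*(n,R)\big)=\Esc(R).
\]
\item[(ii)] $\Esc(R)>0$ if and only if $R<\CW$.
\item[(iii)] For finite alphabets, the infimum in \eqref{eq:Esc} is attained with $|\calW|\le|\calX||\calY|+1$, and $1-\mathrm{TV}^*(n,R)\doteq\e^{-n\Esc(R)}$.
\end{enumerate}
\end{thm}

\begin{rem}
The bound in \cite{YT18} is $1-4\e^{-nF(R)}$. In the notation of that paper, with $\lambda$ in place of its parameter $\alpha$, Jensen's inequality gives $\Omega^{(\lambda,\theta)}\le\theta R^{(\lambda)}$. The definitions and the support lemma give $R^{(\lambda)}-\lambda R\le(2-\lambda)\Esc(R)$. Hence
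\[
F(R)\le\max_{\lambda\in[0,1]}\frac{2-\lambda}{5-3\lambda}\,\Esc(R)=\tfrac12\Esc(R).
\]
The trade-off between $a(Q)$ and $I_Q(Z;W)$ for fixed $Q_Z$ is the relaxed common information of Gastpar and Sula \cite{GS}. It also appears in the bound for negative orders in \cite{Yu24}.
\end{rem}

We now turn to rates above $\CW$. The DSBS with crossover probability $p\in(0,\frac12)$ is $\pi(x,y)=(1+\rho xy)/4$ on $\{\pm1\}^2$, where $\rho=1-2p$. Put
\[
\eta:=\sqrt\rho,\qquad J:=\artanh\rho,\qquad K:=\eta^{-1}\artanh\eta>J.
\]
Wyner \cite{Wyner} showed that $\CW$ is attained by $\Pi(w,x,y)=\frac18(1+\eta wx)(1+\eta wy)$ with $w\in\{\pm1\}$. Let $\imath:=\log(\Pi_{Z|W}/\pi)$ and
\[
\Lambda(s):=\log\E_\Pi[\e^{s\imath}],\qquad R_s:=\Lambda'(s),\qquad E_s:=sR_s-\Lambda(s).
\]
The rate $R_s$ increases strictly from $R_0=\CW$. For $s\in[0,1]$, $E_s=\max_{t\in[0,1]}\{tR_s-\Lambda(t)\}$ is the random coding exponent of \cite{Hayashi} at rate $R_s$.

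\begin{thm}[Error Exponent for the DSBS]\label{thm:dsbs}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $2J>K$, which holds for $0<p\le0.2$. There is $s_0\in(0,1]$ such that, for all $s\in(0,s_0)$ and $\alpha\in(0,1+s]$,
\[
\lim_{n\to\infty}-\frac1n\log D^*_\alpha(n,R_s)=E_s.
\]
\item[(ii)] Suppose that $2\rho(K-J)^2>(1+3\rho)J^2$, which holds for $0.3\le p<0.5$. Then for all sufficiently small $s>0$ and all $\alpha\in(0,1]$,
\[
\liminf_{n\to\infty}-\frac1n\log D^*_\alpha(n,R_s)>E_s.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The numerical ranges follow from $K=\sum_{k\ge0}\rho^k/(2k+1)$. Since $\mathrm dK/\mathrm d\rho\le1/(2-2\rho)$, the difference $2J-K$ increases in $\rho$. At $\rho=0.6$ we have $2J=\log4>1.35>K$. For $\rho\le0.4$ we have $J\le1.06\rho$ and
\[
K\ge1+\rho/3>1.06\big(\rho+\sqrt{\rho(1+3\rho)/2}\,\big),
\]
which gives the condition in (ii). The last inequality needs to be checked only at $\rho=0.4$.
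\end{rem}

The converses are proved in Sections \ref{sec:conv} and \ref{sec:dsbs}. All achievability statements, including part (ii) of Theorem \ref{thm:dsbs}, are proved in Appendix \ref{app:ach}. Appendix \ref{app:prop} proves the cardinality bounds and part (ii) of Theorem \ref{thm:tv}.

\section{Converse Proofs of Theorems \ref{thm:renyi} and \ref{thm:tv}}\label{sec:conv}

Fix an $(n,R)$-code, and let $V$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Every distribution $\tQ_{MZ^n}$ satisfies
\begin{equation}
D(\tQ_{Z^n}\|\pi^n)\ge\max\big\{nD(\tQ_{Z_V}\|\pi),\ D(\tQ_{Z^n|M}\|\pi^n|\tQ_M)-nR\big\}.\label{eq:basic}
\end{equation}
The first bound follows from superadditivity and convexity. The second follows from $I_{\tQ}(M;Z^n)\le nR$.

\subsection{Orders at Most One and the TV Distance}

\begin{lem}\label{lem:low}
For every $\tQ_{Z^n}\ll P_{Z^n}$ there is a $Q_{WXY}$ such that
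\[
D(\tQ_{Z^n}\|P_{Z^n})\ge na(Q),\qquad D(\tQ_{Z^n}\|\pi^n)\ge nb_R(Q).
\]
\end{lem}
\begin{IEEEproof}
Put $\tQ_{MZ^n}=\tQ_{Z^n}P_{M|Z^n}$ and $W=(V,M,Z^{V-1})$. Let $Q$ be the law of $(W,Z_V)$ under $\tQ$. By the chain rule,
\[
D(\tQ_{Z^n}\|P_{Z^n})=D(\tQ_{MZ^n}\|P_{MZ^n})\ge\sum_{i=1}^nD\big(\tQ_{Z_i|MZ^{i-1}}\big\|P_{X_i|MX^{i-1}}P_{Y_i|MY^{i-1}}\big|\tQ_{MZ^{i-1}}\big).
\]
The divergence from a product distribution is at least the mutual information, so the sum is at least $na(Q)$. The chain rule also gives $D(\tQ_{Z^n|M}\|\pi^n|\tQ_M)=nD(Q_{Z|W}\|\pi|Q_W)$. Now apply \eqref{eq:basic}.
\end{IEEEproof}

If $P_{Z^n}$ and $\pi^n$ are mutually singular, the converses are trivial. Otherwise we apply Lemma \ref{lem:low} three times.

For $\alpha<1$, let $\tQ_{Z^n}$ be proportional to $P_{Z^n}^\alpha(\pi^n)^{1-\alpha}$. Then
\[
D_\alpha(P_{Z^n}\|\pi^n)=D(\tQ_{Z^n}\|\pi^n)+\frac\alpha{1-\alpha}D(\tQ_{Z^n}\|P_{Z^n})\ge n\Delta_\alpha(R).
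\]
For $\alpha=1$, take $\tQ_{Z^n}=P_{Z^n}$. This forces $a(Q)=0$, so $D(P_{Z^n}\|\pi^n)\ge n\Delta_1(R)$.

For the TV distance, let $\theta=1-|P_{Z^n}-\pi^n|$ and $\tQ_{Z^n}=\min\{P_{Z^n},\pi^n\}/\theta$. Both divergences in the lemma are at most $-\log\theta$. Hence $-\log\theta\ge n\Esc(R)$.

\subsection{Orders Larger than One}

We may assume that $P_{Z^n}\ll\pi^n$, since the divergence is infinite otherwise. Following \cite{Yu26}, put $W_i=(M,X^{i-1},Y_{i+1}^n)$ and $W=(V,W_V)$. Let $P^*$ be the law of $(W,Z_V)$ under the code. Given $W_i$, the letters $X_i$ and $Y_i$ are independent, with laws $P_{X_i|MX^{i-1}}$ and $P_{Y_i|MY_{i+1}^n}$. Thus $P^*\in\calP_\pi$, and
\begin{equation}
H(X^n|M)=nH_{P^*}(X|W),\qquad H(Y^n|M)=nH_{P^*}(Y|W).\label{eq:chain}
\end{equation}

\begin{lem}\label{lem:high}
For every $Q\in\calC(P^*)$ there is a $\tQ_{Z^n}$ such that
\[
D(\tQ_{Z^n}\|P_{Z^n})\le na(Q),\qquad D(\tQ_{Z^n}\|\pi^n)\ge nb_R(Q).
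\]
\end{lem}
\begin{IEEEproof}
Define $\tQ$ as follows. Draw $(M,X^n)$ from the code. Then, for $i=n,\dots,1$, draw $Y_i$ from $Q_{Y|XW}(\cdot|X_i,(i,W_i))$.

We claim that $(M,X^i,Y_{i+1}^n)$ has the same law under $\tQ$ as under the code, for $i=n,\dots,0$. This is clear for $i=n$. If it holds for $i$, then $(W_i,X_i,Y_i)$ has law $Q(\cdot|V=i)$ under $\tQ$. Since $Q_{WY}=P^*_{WY}$, the pair $(W_i,Y_i)=(M,X^{i-1},Y_i^n)$ has the same law as under the code. This proves the claim.

Consequently $\tQ_{MX^n}=P_{MX^n}$, $\tQ_{MY^n}=P_{MY^n}$, and $(W,Z_V)$ has law $Q$ under $\tQ$. By construction, $H_{\tQ}(Y^n|M,X^n)=nH_Q(Y|X,W)$. Together with \eqref{eq:chain}, this gives
\[
D(\tQ_{MZ^n}\|P_{MZ^n})=I_{\tQ}(X^n;Y^n|M)=na(Q),\qquad H_{\tQ}(Z^n|M)=nH_Q(Z|W).
\]
The first identity and data processing prove the first bound. The second identity gives $D(\tQ_{Z^n|M}\|\pi^n|\tQ_M)=nD(Q_{Z|W}\|\pi|Q_W)$, so \eqref{eq:basic} proves the second bound.
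\end{IEEEproof}

By Jensen's inequality and Lemma \ref{lem:high},
\[
D_\alpha(P_{Z^n}\|\pi^n)\ge D(\tQ_{Z^n}\|\pi^n)-\frac\alpha{\alpha-1}D(\tQ_{Z^n}\|P_{Z^n})\ge nG_\alpha(Q).
\]
This holds for every $Q\in\calC(P^*)$, also when $\alpha=\infty$. Hence $D_\alpha(P_{Z^n}\|\pi^n)\ge n\Delta_\alpha(R)$.

\section{Converse Proof of Part (i) in Theorem \ref{thm:dsbs}}\label{sec:dsbs}

A code with small error must put enough mass on pairs that are slightly closer than typical. It therefore contains a rectangle with many such pairs. We show that this rectangle also contains too many distant pairs, on which it exceeds the target.

\subsection{Preliminary Lemmas}

The \emph{overlap} of $(x^n,y^n)$ is $\frac1n\sum_ix_iy_i$. A pair with overlap $c$ has probability $\e^{n(Jc-J_0)}$ under $\pi^n$, where $J_0:=\log(4\cosh J)$. Let $h(m)$ be the entropy of a sign with mean $m$. Write
\[
q_{m_1,m_2,c}(x,y):=\tfrac14(1+m_1x+m_2y+cxy),
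\]
and let $I(m_1,m_2,c)$ be its mutual information. This function is convex in $c$. It has its minimum $0$ at $c=m_1m_2$, with second derivative $1/((1-m_1^2)(1-m_2^2))$ there. Hence, near $(\eta,\eta,0)$, there is an analytic function
\[
C(m_1,m_2,\xi)=m_1m_2+\sqrt{(1-m_1^2)(1-m_2^2)}\,\xi+O(\xi^2)
\]
such that $I(m_1,m_2,C(m_1,m_2,\xi))=\xi^2/2$. When $m_1=m_2=m$ we write $q_{m,c}$, $I(m,c)$ and $C(m,\xi)$. Put $d(c):=D(q_{0,c}\|\pi)$.

\begin{lem}\label{lem:count}
There is $\epsilon_0>0$, depending only on $\rho$, with the following property. Let $|m-\eta|\le\epsilon_0$, let $\calA,\calB\subseteq\{\pm1\}^n$ be nonempty, and let $\sigma=\frac1n\log(|\calA||\calB|)$.
\begin{enumerate}
\item[(a)] If $m^2<c\le m^2+\epsilon_0$ and $\sigma\ge2h(m)$, then at most $\e^{n(\sigma-I(m,c))}$ pairs in $\calA\times\calB$ have overlap $c$.
\item[(b)] If $0<t\le\epsilon_0$, then at least $\e^{n(\sigma-t^2/2)-O(\sqrt n)}$ pairs in $\calA\times\calB$ have an overlap $c$ satisfying
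\[
Jc\le JC(m,-t)+[2h(m)-\sigma]^++O(n^{-1/2}).
\]
\end{enumerate}
The implied constants do not depend on $\calA$ and $\calB$.
\end{lem}

The proof is given in Appendix \ref{app:count}.

Under $\Pi$, the pair $(WX,WY)$ has law $q_{\eta,\rho}\propto\e^{K\eta(x+y)}$. Under the tilted distribution $\Pi_s:=\Pi\,\e^{s\imath-\Lambda(s)}$, it has a law
\begin{equation}
q_{m_s,c'_s}\propto\e^{(1+s)K\eta(x+y)-sJxy},\label{eq:tilt}
\end{equation}
which defines $m_s$ and $c_s'$. Put
\[
c_s:=\frac{1+\rho}{\eta}\,m_s-1,\qquad\delta:=E_s-d(c_s).
\]
For small $s$ and $\xi\ge0$, let $\mu(\xi)$ be the solution near $\eta$ of $C(\mu,\xi)=c_s$. Thus $I(\mu(\xi),c_s)=\xi^2/2$, and $\mu(\xi)^2<c_s$ when $\xi>0$.

\begin{lem}\label{lem:saddle}
If $2J>K$ and $s>0$ is small enough, then $\delta>0$, and for all $\xi\in[0,\sqrt{2E_s}]$,
\[
g(\xi):=JC\big(\mu(\xi),-\sqrt{\xi^2+2\delta}\big)+2h(\mu(\xi))-\xi^2/2\ \le\ J_0-R_s-d(c_s).
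\]
\end{lem}

The proof is given in Appendix \ref{app:saddle}.

\subsection{Completion of the Proof}

Fix a small $s>0$. Since $c_s=\rho+O(s)$ and $E_s=O(s^2)$, all parameters below lie in the range of Lemma \ref{lem:count}. Suppose that the converse fails. By \eqref{eq:hel}, there are $E>E_s$ and, for infinitely many $n$, $(n,R_s)$-codes whose output $P=P_{Z^n}$ satisfies $\Hel^2(P,\pi^n)\le\e^{-nE}$.

\emph{Step 1: Extracting a rectangle.} Let $c^{(n)}\to c_s$ be attainable overlaps, and let $\calS$ be the set of pairs with overlap $c^{(n)}$. We have $\pi^n(\calS)=\e^{-n(d(c_s)+o(1))}$ and $|\sqrt{P(\calS)}-\sqrt{\pi^n(\calS)}|\le\e^{-nE/2}$. Since $d(c_s)<E$, it follows that $P(\calS)=\e^{-n(d(c_s)+o(1))}$.

The distribution $P$ is a sum of at most $\e^{nR_s}$ products $f_1(x^n)f_2(y^n)$ with $0\le f_1,f_2\le1$. For each product and each $1\le k,l\le n^2$, form the rectangle
\[
\{\e^{-k}<f_1\le\e^{1-k}\}\times\{\e^{-l}<f_2\le\e^{1-l}\},
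\]
and give it the height $\e^{-k-l}$. This yields $N'\le n^4\e^{nR_s}$ rectangles $\calA_j\times\calB_j$ with heights $v_j$ such that, pointwise,
\[
\sum_jv_j1_{\calA_j\times\calB_j}\le P\le\e^2\sum_jv_j1_{\calA_j\times\calB_j}+\e^{nR_s-n^2}.
\]
Call a pair in $\calA_j\times\calB_j$ \emph{bad} for $j$ if $v_j\ge4\pi^n(x^n,y^n)$. Let $u_j$, $u_j'$ and $u_j''$ be $v_j$ times the number of pairs in $\calA_j\times\calB_j$ that lie in $\calS$, that are bad, and that are arbitrary, respectively. Then
\[
u:=\sum_ju_j\ge\e^{-n(d(c_s)+o(1))},\qquad\sum_ju_j'\le4\e^{-nE},\qquad\sum_ju''_j\le1.
\]
The middle bound holds because every bad pair has $P\ge4\pi^n$, and hence $P\le4(\sqrt P-\sqrt{\pi^n})^2$. By averaging, some $j$ satisfies
\[
u_j\ge\frac u3\Big(\frac1{N'}+\frac{\e^{nE}u_j'}4+u_j''\Big).
\]
Fix this $j$. Let its rectangle have $\e^{n\sigma_n}$ pairs, of which $\e^{n\tau_n}$ lie in $\calS$. Pass to a subsequence on which $\sigma_n\to\sigma$ and $\tau_n\to\tau$, and put $\nu:=\tau+d(c_s)$. The three terms in the last display give
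\begin{equation}
v_j\ge\e^{-n(R_s+\nu+o(1))},\qquad\#\{\text{bad pairs}\}\le\e^{n(\nu-E+o(1))},\qquad\sigma\le\nu.\label{eq:three}
\end{equation}

\emph{Step 2: The size of the rectangle.} Put $\xi:=\sqrt{2(\sigma-\tau)}$ and $m:=\mu(\xi)$. By \eqref{eq:three}, $\xi^2/2\le d(c_s)<E_s$. We claim that $\sigma\le2h(m)$. Otherwise $\sigma>2h(\mu(\xi_1))$ for some $\xi_1$ slightly larger than $\xi$. Lemma \ref{lem:count}(a), applied with $\mu(\xi_1)$ and $c^{(n)}$, then gives $\tau\le\sigma-\xi_1^2/2$. This contradicts the definition of $\xi$.

\emph{Step 3: Too many bad pairs.} Choose $0<\epsilon<\min\{s^2,E-E_s\}$, and put $t:=\sqrt{\xi^2+2\delta+2\epsilon}$. Then $\sigma-t^2/2=\nu-E_s-\epsilon$. By Lemma \ref{lem:count}(b) and Step 2, at least $\e^{n(\nu-E_s-\epsilon-o(1))}$ pairs in the rectangle have an overlap $c$ with
\[
Jc+\sigma\le JC(m,-t)+2h(m)+o(1).
\]
The function $C(m,\cdot)$ is strictly increasing and $\nu=\sigma-\xi^2/2+d(c_s)$. So, for some constant $\epsilon'>0$, Lemma \ref{lem:saddle} gives
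\[
Jc+\nu\le g(\xi)+d(c_s)-\epsilon'+o(1)\le J_0-R_s-\epsilon'+o(1).
\]
Each of these pairs therefore has $\pi^n$-probability at most $\e^{-n(R_s+\nu+\epsilon'-o(1))}$. By the first bound in \eqref{eq:three}, they are all bad for large $n$. Since $E_s+\epsilon<E$, this contradicts the second bound in \eqref{eq:three}. The converse is proved.

\section{Conclusion and Future Work}

We determined the minimum normalized R\'enyi divergence of distributed source simulation at all rates and all positive orders, together with the exact strong converse exponent under the TV distance. Up to the factor $1/2$ in Remark 2, or any other loss, the exponents below the threshold are thus no longer bounds but equalities.

Above the threshold our results are partial. The exponent of decay is determined only for the DSBS with $2J>K$, on an interval of rates whose length we have not estimated. It remains open how far this interval extends, and what happens when neither condition of Theorem \ref{thm:dsbs} holds. The main open problem is the exponent for a general source. Part (ii) of Theorem \ref{thm:dsbs} shows that i.i.d.\ coding with Wyner's auxiliary variable does not attain it, even for binary sources at rates close to $\CW$.

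\appendices

\section{Achievability Proofs}\label{app:ach}

Throughout, $N:=\lfloor\e^{nR}\rfloor\ge\e^{nR}/2$, and $M$ is uniform on $\{1,\dots,N\}$.

\subsection{I.I.D.\ Codes}

Fix $Q$ with $a=a(Q)$ and $b=b_R(Q)$ finite. Draw $N$ codewords $W^n(j)$ independently from $Q_W^n$. Let the processors be $Q_{X|W}^n$ and $Q_{Y|W}^n$, and let $P_{Z^n}$ be the synthesized distribution. For the analysis, also define
\[
\tQ_{Z^n}:=\frac1N\sum_jQ_{Z|W}^n(\cdot|W^n(j)),
\]
and draw $Z^n$ from $Q^n_{Z|W}(\cdot|W^n(M))$. Then $(W^n(M),Z^n)\sim Q^n$. Let $S_1$, $S_2$ and $S_3$ be the sums over the $n$ letters of
\[
\log\frac{\mathrm dQ_{Z|W}}{\mathrm d(Q_{X|W}Q_{Y|W})},\qquad\log\frac{\mathrm dQ_Z}{\mathrm d\pi},\qquad\log\frac{\mathrm dQ_{Z|W}}{\mathrm dQ_Z}.
\]
Their summands are i.i.d.\ and integrable, with means $a$, $D(Q_Z\|\pi)$ and $I_Q(Z;W)$. Put
\[
L_1:=\log\frac{\mathrm d\tQ_{Z^n}}{\mathrm dP_{Z^n}}(Z^n),\qquad L_2:=\log\frac{\mathrm d\tQ_{Z^n}}{\mathrm d\pi^n}(Z^n).
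\]
A change of measure, and averaging over the other $N-1$ codewords, give respectively
\begin{equation}
\E[\e^{L_1-S_1}]\le1,\qquad\E\big[\e^{L_2-S_2}\,\big|\,M,W^n(M),Z^n\big]\le1+\e^{S_3}/N.\label{eq:soft}
\end{equation}
Fix $\epsilon>0$. By Markov's inequality and the law of large numbers, the event $\{L_1\le n(a+\epsilon),\,L_2\le n(b+\epsilon)\}$ has probability tending to one. For large $n$, choose a codebook under which its probability is at least $\frac12$. For this codebook and $\alpha<1$,
\begin{align*}
\e^{(\alpha-1)D_\alpha(P_{Z^n}\|\pi^n)}&\ge\E\big[\e^{-\alpha L_1-(1-\alpha)L_2}\big]\ge\tfrac12\e^{-n(\alpha a+(1-\alpha)b+\epsilon)},\\
1-|P_{Z^n}-\pi^n|&\ge\E\big[\e^{-\max\{L_1,L_2\}}\big]\ge\tfrac12\e^{-n(\max\{a,b\}+\epsilon)}.
\end{align*}
If $a=0$, then $\tQ_{Z^n}=P_{Z^n}$. By \eqref{eq:soft}, Jensen's inequality and the law of large numbers in $L^1$,
\[
\E[D(P_{Z^n}\|\pi^n)]=\E[L_2]\le\E[S_2]+\E[\log(1+\e^{S_3}/N)]=nb+o(n).
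\]
This proves the limits in Theorem \ref{thm:renyi} for $\alpha\le1$ and in Theorem \ref{thm:tv}(i).

For Theorem \ref{thm:dsbs}(i), take $Q=\Pi$ and $R=R_s$ with $s\in(0,1]$, as in \cite{Hayashi}. Then $S_2=0$, and \eqref{eq:soft} gives
\[
\E\big[\e^{sD_{1+s}(P_{Z^n}\|\pi^n)}\big]\le\E\big[(1+\e^{S_3}/N)^s\big]\le1+N^{-s}\e^{n\Lambda(s)}.
\]
Hence $D^*_\alpha(n,R_s)\le(2/s)\e^{-nE_s}$ for all $\alpha\le1+s$.

\subsection{Constant Composition Codes}

Let all alphabets be finite. Let $P=P_WP_{X|W}P_{Y|W}$ be such that $P_{WX}$ and $P_{WY}$ are $n$-types. Call $T$ \emph{admissible} if it is the $Z$-marginal of an $n$-type in $\calC(P)$. Among those $n$-types, let $Q^T$ minimize $a$. On $\calC(P)$ we have
\[
I_Q(Z;W)=H(Q_Z)-H_P(X|W)-H_P(Y|W)+a(Q),
\]
so $Q^T$ also minimizes $b_R$ among them.

\begin{lem}\label{lem:types}
There is an $(n,R)$-code supported on the admissible type classes such that $P_{Z^n}(\calT_T)\doteq\e^{-na(Q^T)}$ for every admissible $T$. If also $T\ll\pi$, then
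\[
P_{Z^n}(z^n)/\pi^n(z^n)\dotle\e^{n(b_R(Q^T)-a(Q^T))}\qquad\text{for all }z^n\in\calT_T.
\]
\end{lem}
\begin{IEEEproof}
Draw $N$ codewords independently and uniformly from $\calT_{P_W}$. Let the processors output uniform elements of the $P_{X|W}$-shell and the $P_{Y|W}$-shell of the codeword. Each codeword thus defines a rectangle of size $N_0\doteq\e^{n(H(X|W)+H(Y|W))}$. The fraction $\theta_T$ of this rectangle that lies in $\calT_T$ is the same for all codewords. Counting conditional types gives $\theta_T\doteq\e^{-na(Q^T)}$, and $P_{Z^n}(\calT_T)=\theta_T$ for every codebook.

The number $k$ of rectangles containing a given $z^n\in\calT_T$ is binomial with mean $NN_0\theta_T/|\calT_T|$. Since $\E[\e^k]\le\e^{2\E[k]}$, we have $\Pr\{k\ge2\E[k]+t\}\le\e^{-t}$. Take $t=n\log|\calZ|+1$. By the union bound, some codebook satisfies
\[
P_{Z^n}(z^n)\le\frac{2\theta_T}{|\calT_T|}+\frac t{NN_0}
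\]
for all $T$ and $z^n\in\calT_T$. Divide by $\pi^n(z^n)=\e^{-n(H(T)+D(T\|\pi))}$. The two terms then have exponents $D(T\|\pi)-a(Q^T)$ and $D(T\|\pi)+I_{Q^T}(Z;W)-R-a(Q^T)$.
\end{IEEEproof}

We also need the following fact about couplings.
\begin{quote}
$(\ast)$ If $\theta P'_{WX}\le P_{WX}$ and $\theta P'_{WY}\le P_{WY}$, then every $Q'\in\calC(P')$ is within TV distance $1-\theta$ of some $Q\in\calC(P)$.
\end{quote}
To see this, note that the remainders $P_{WX}-\theta P'_{WX}$ and $P_{WY}-\theta P'_{WY}$ have the same $W$-marginal. Couple them and add the result to $\theta Q'$.

Let $\alpha>1$, and let $P$ attain $\Delta_\alpha(R)$ (see Appendix \ref{app:prop}). Round $P_W$, and then $P_{X|W}$ and $P_{Y|W}$, to types with error $O(1/n)$ and without enlarging the supports. Call the result $P^{(n)}$. For $\alpha<\infty$, Lemma \ref{lem:types} applied to $P^{(n)}$ gives
\[
\e^{(\alpha-1)D_\alpha(P_{Z^n}\|\pi^n)}=\sum_{z^n}P_{Z^n}\Big(\frac{P_{Z^n}}{\pi^n}\Big)^{\alpha-1}\dotle\max_T\e^{n(\alpha-1)G_\alpha(Q^T)}.
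\]
For $\alpha=\infty$, it directly gives $D_\infty\le n\max_TG_\infty(Q^T)+O(\log n)$. By $(\ast)$, each $Q^T$ is within $O(1/n)$ of $\calC(P)$. The continuity bound for entropy then yields $G_\alpha(Q^T)\le\Delta_\alpha(R)+O(n^{-1}\log n)$. This completes the proof for $\alpha>1$.

For $\alpha<1$ and for TV, round an optimal $Q$ in the same way to an $n$-type $Q^{(n)}$. Apply Lemma \ref{lem:types} to $Q^{(n)}_WQ^{(n)}_{X|W}Q^{(n)}_{Y|W}$ with $T=Q_Z^{(n)}$. Summing only over $\calT_T$ gives
\[
\sum P_{Z^n}\Big(\frac{P_{Z^n}}{\pi^n}\Big)^{\alpha-1}\dotge\e^{-n(1-\alpha)G_\alpha(Q^T)},\qquad
\sum P_{Z^n}\min\Big\{1,\frac{\pi^n}{P_{Z^n}}\Big\}\dotge\e^{-n\max\{a(Q^T),b_R(Q^T)\}}.
\]
The values of $a$ and $b_R$ at $Q^T$ are at most their values at $Q^{(n)}$, which are within $O(n^{-1}\log n)$ of their values at $Q$. This proves the remaining estimates in Theorems \ref{thm:renyi} and \ref{thm:tv}(iii).

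\subsection{Proof of Part (ii) in Theorem \ref{thm:dsbs}}

It suffices to treat $\alpha=1$. We use the following expansions, which are derived in Appendix \ref{app:saddle} for every $p$:
\begin{equation}
m_s-\eta=\eta(1-\rho)(K-J)s+O(s^2),\qquad E_s=\big[\rho(1-\rho)(K-J)^2+\tfrac12(1-\rho)^2J^2\big]s^2+O(s^3).\label{eq:exp}
\end{equation}

Let $(W^n,Z^n)\sim\Pi^n$, $\Sigma_1=\sum_iW_iX_i$, $\Sigma_2=\sum_iW_iY_i$ and $W'=(W^n,\Sigma_1,\Sigma_2)$. The Markov chain $X^n-W'-Y^n$ holds. For a constant $\theta\in(0,1)$ to be chosen, put
\[
z:=\theta(m_s-\eta),\qquad\calG:=\{\Sigma_1+\Sigma_2\le2n(\eta+z)\}.
\]
The event $\calG$ is determined by $W'$, and $\Pr(\calG)\to1$. Draw $N$ codewords independently from the law of $W'$ given $\calG$. Use the conditional laws of $X^n$ and of $Y^n$ given $W'$ as the processors.

Let $r:=\Pr(\calG|Z^n)/\Pr(\calG)$. Write $\Pi_\Sigma$ for the common distribution of $\Sigma_1$ and $\Sigma_2$. The information density of $(W',Z^n)$ is
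\[
\imath'=\sum_i\imath(W_i,Z_i)-\log\Pi_\Sigma(\Sigma_1)-\log\Pi_\Sigma(\Sigma_2).
\]
Averaging over the other codewords and applying Jensen's inequality, we get
\begin{equation}
\E[D(P_{Z^n}\|\pi^n)]\le\E\big[\log(r+\e^{\imath'}/N)\,\big|\,\calG\big]\le4\operatorname{Var}(r)+\E\big[\log(1+2\e^{\imath'}/N)\,\big|\,\calG\big].\label{eq:two}
\end{equation}
For the second step, let $\bar r=\max\{r,\frac12\}$. Then $\log(r+u)\le\log\bar r+\log(1+2u)$, and
\[
\E[\log\bar r\,|\,\calG]=\E[r\log\bar r]\le\E[r-1+4(r-1)^2]=4\operatorname{Var}(r).
\]

To bound the first term of \eqref{eq:two}, let $\widetilde W^n$ be a conditionally independent copy of $W^n$ given $Z^n$. Then
\[
\Pr(\calG)^2\operatorname{Var}(r)\le\E[\Pr(\calG^c|Z^n)^2]\le\Pr\Big\{\sum_i\tfrac14(W_i+\widetilde W_i)(X_i+Y_i)>n(\eta+z)\Big\}.
\]
The variable $W(X+Y)/2$ has mean $\eta$ and variance $(1-\rho)/2$. Its conditional mean given $Z$ is $\eta(1+XY)/(1+\rho)$, whose variance is $\rho(1-\rho)/(1+\rho)$. The summands above are therefore i.i.d.\ and bounded, with mean $\eta$ and variance
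\[
v=\frac{(1-\rho)(1+3\rho)}{4(1+\rho)}.
\]
By Chernoff's bound, $\operatorname{Var}(r)$ decays with exponent at least $z^2/(2v)-O(s^3)$. By \eqref{eq:exp},
\[
\frac{(m_s-\eta)^2}{2v}-E_s=(1-\rho)^2\Big[\frac{\rho(K-J)^2}{1+3\rho}-\frac{J^2}2\Big]s^2+O(s^3).
\]
The bracket is positive by hypothesis. So we can fix $\theta<1$, independently of $s$, such that the first term of \eqref{eq:two} has exponent larger than $E_s$ for all small $s$.

For the second term, note that $\imath'\le O(n)$ always. The event that $\Pi_\Sigma(\Sigma_1)$ or $\Pi_\Sigma(\Sigma_2)$ is below $\e^{-2nE_s}$ has probability at most $2(n+1)\e^{-2nE_s}$. Its contribution has exponent at least $2E_s$. On the complement, $\log(1+u)\le u^s/s$ bounds the contribution by a constant times
\[
\e^{4nsE_s}\,\E\big[1_\calG\,\e^{s(\sum_i\imath(W_i,Z_i)-nR_s)}\big]=\e^{-n(1-4s)E_s}\,\Pi_s^n(\calG).
\]
Hoeffding's inequality gives $\Pi_s^n(\calG)\le\e^{-n(1-\theta)^2(m_s-\eta)^2/2}$. This gain is of order $s^2$ in the exponent, while the loss $4sE_s$ is $O(s^3)$. The second term therefore also has exponent larger than $E_s$ for all small $s$. This proves part (ii).

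\section{Properties of the Single-Letter Expressions}\label{app:prop}

\subsection{Cardinality Bounds}

Let $\calX$ and $\calY$ be finite. For $\alpha\le1$ and for $\Esc$, the support lemma \cite[Appendix C]{EGK} preserves $Q_Z$, $H_Q(Z|W)$ and $a(Q)$ with $|\calW|\le|\calX||\calY|+1$. The infima are then attained by compactness.

Let $1<\alpha<\infty$ and $\beta=\alpha/(\alpha-1)>1$. For $P\in\calP_\pi$, the inner maximum in \eqref{eq:Delta} equals $\max\{F_1(P),F_2(P)-R\}$, where
\[
F_1(P):=\max_{Q\in\calC(P)}\{D(Q_Z\|\pi)-\beta a(Q)\},\qquad F_2(P):=\max_{Q\in\calC(P)}\{D(Q_{Z|W}\|\pi|Q_W)-\beta a(Q)\}.
\]
The second maximization separates over $w$, so $F_2$ is linear in $P_W$. On $\calC(P)$, the objective of the first is, up to an affine function,
\[
\beta H(WZ)-H(Z)=(\beta-1)H(Z)+\beta H(W|Z).
\]
It is therefore concave.

Let $Q^*$ be a maximizer for $F_1$. Moving to $(1-t)Q^*+tP$ changes the objective by
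\[
\big(\beta P\{Q^*_{WZ}=0\}-P\{Q^*_Z=0\}\big)\,t\log(1/t)+O(t).
\]
The second probability is at most the first and $\beta>1$, so $Q^*$ has the same support as $P$. For such a distribution, maximality is equivalent to stationarity. This means that, for each $w$, the function
\[
\log(Q^*_Z/\pi)-\beta\log Q^*_{Z|W=w}
\]
is orthogonal to all perturbations of $Q^*_{Z|W=w}$ on its support that have zero $X$- and $Y$-marginals. This condition involves $P_W$ only through $Q_Z^*$.

Now vary $P_W$ within its support, keeping all conditional distributions fixed. Impose the $|\calX||\calY|+1$ linear constraints that preserve $Q_Z^*$ and $a(Q^*)$. The reweighted $Q^*$ remains a maximizer, so $F_1$ is unchanged. Minimizing $F_2$ under these constraints is a linear program. It has an optimal solution with at most $|\calX||\calY|+1$ nonzero weights.

The bound extends to $\alpha=\infty$ because $0\le a\le\log|\calX|$, so that $G_\alpha\to G_\infty$ uniformly. Finally, $(\ast)$ shows that the inner maximum is lower semicontinuous in $P$. The infimum is therefore attained.

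\subsection{Proof of Part (ii) in Theorem \ref{thm:tv}}

If $R\ge\CW$, nearly optimal distributions for $\CW$ show that $\Esc(R)=0$, and also that $\Delta_\alpha(R)=0$ for $\alpha\le1$. Conversely, suppose that $a(Q^k)\to0$ and $b_R(Q^k)\to0$. Let $\lambda_k$ be the law of the random measure $Q^k_{Z|W}(\cdot|W)$. Its barycenter $Q_Z^k$ converges to $\pi$ in TV.

The sequence $\{\lambda_k\}$ is tight. Indeed, given $\epsilon>0$, choose compact sets $\mathcal K_l$ with $\sup_kQ^k_Z(\mathcal K_l^c)\le\epsilon4^{-l}$ for $l\ge1$. The set of measures $\{\nu:\nu(\mathcal K_l^c)\le2^{-l}\text{ for all }l\}$ is weakly compact by Prokhorov's theorem. By Markov's inequality, it has $\lambda_k$-probability at least $1-\epsilon$.

Let $\lambda$ be a subsequential limit. Its barycenter is $\pi$. Relative entropy is nonnegative and jointly lower semicontinuous in the weak topology \cite{vEH}. Hence
\[
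\int D(\nu\|\nu_X\times\nu_Y)\,\lambda(\mathrm d\nu)=0,\qquad\int D(\nu\|\pi)\,\lambda(\mathrm d\nu)\le R.
\]
Taking $W=\nu\sim\lambda$ and then $Z\sim\nu$ shows that $\CW\le R$.

\section{Proof of Lemma \ref{lem:count}}\label{app:count}

\subsection{A Two-Point Inequality}

For $t>0$ and $m_1,m_2\in[-1,1]$, define
\[
\phi_t^+(m_1,m_2):=\max_c\{c-I(m_1,m_2,c)/t\},\qquad\phi_t^-(m_1,m_2):=\min\{c:I(m_1,m_2,c)\le t^2/2\},
\]
where $c$ ranges over the values for which $q_{m_1,m_2,c}$ is a distribution. Let $\phi_t$ be either function. We claim that, for $(m,t)$ close to $(\eta,0)$, there is $\ell$ close to $1/K$ such that
\begin{equation}
\phi_t(m_1,m_2)+\ell\big(h(m_1)+h(m_2)\big)\le\phi_t(m,m)+2\ell h(m)\qquad\text{for all }m_1,m_2\in[-1,1].\label{eq:twopoint}
\end{equation}

The function $\phi_t$ is invariant under swapping its arguments and under negating both. Pinsker's inequality gives $I\ge(c-m_1m_2)^2/2$, so $|\phi_t-m_1m_2|\le t$ everywhere. Near $(t,m_1,m_2)=(0,\eta,\eta)$, the function $\phi_t$ extends analytically in all three variables. For $\phi^-_t=C(m_1,m_2,-t)$ this is clear. For $\phi^+_t$, the maximizer is $c=C(m_1,m_2,t\zeta)$, where $\zeta$ is the analytic solution of $\zeta=\partial_\xi C(m_1,m_2,t\zeta)$. The maximum is then $c-t\zeta^2/2$.

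Put $\psi(u)=u^2/2+h(u)/K$. Then $\psi'(u)=u-\artanh(u)/K$, and $\artanh(u)/u$ is strictly increasing on $(0,1)$. So $\psi$ is maximized exactly at $\pm\eta$. Moreover, $\psi''(\eta)<0$ because $K<1/(1-\rho)$. It follows that
\[
m_1m_2+\frac{h(m_1)+h(m_2)}K=\psi(m_1)+\psi(m_2)-\tfrac12(m_1-m_2)^2
\]
is maximized exactly at $\pm(\eta,\eta)$, with negative definite Hessian there.

Choose $\ell=\partial_1\phi_t(m,m)/\artanh m$, which tends to $1/K$ as $(m,t)\to(\eta,0)$. Then $(m,m)$ is a critical point of the left side of \eqref{eq:twopoint}. By analyticity, that side is strictly concave on a fixed ball around $(\eta,\eta)$ when $(m,t)$ is close enough to $(\eta,0)$. By uniform convergence, its global maximum lies in this ball or in its mirror image. This proves \eqref{eq:twopoint}. Since $J<K$, we may also assume that $0<J\ell<1$ and $t\ell<1$.

\subsection{Proof of Part (a)}

Take $t=\partial_cI(m,c)>0$, which is small. Then $\phi_t^+(m,m)=c-I(m,c)/t$. Let $(X^n,Y^n)$ be uniform on the pairs in $\calA\times\calB$ with overlap $c$, and let their number be $\e^{n\tau}$. Put
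\[
\sigma':=\frac1n\sum_i\big[H(X_i|Z^{i-1})+H(Y_i|Z^{i-1})\big]\le\sigma.
\]
Then $\frac1n\sum_iI(X_i;Y_i|Z^{i-1})=\sigma'-\tau$. Apply \eqref{eq:twopoint} to the conditional law of $Z_i$ given $Z^{i-1}$, and average. This gives
\[
c-(\sigma'-\tau)/t+\ell\sigma'\le c-I(m,c)/t+2\ell h(m).
\]
Hence $\tau\le(1-t\ell)\sigma'+t\ell\cdot2h(m)-I(m,c)\le\sigma-I(m,c)$.

\subsection{Proof of Part (b)}

Let $P_\calA$ and $P_\calB$ be the uniform distributions on the two sets. We couple them sequentially. Given the past, let $m_{1,i}$ and $m_{2,i}$ be the means of the $i$th letter under $P_\calA(\cdot|x^{i-1})$ and $P_\calB(\cdot|y^{i-1})$. Draw $(X_i,Y_i)$ from $q_{m_{1,i},m_{2,i},c_i}$ with $c_i=\phi_t^-(m_{1,i},m_{2,i})$. The resulting law $\Gamma$ is supported on $\calA\times\calB$.

Put $h_i=h(m_{1,i})+h(m_{2,i})$, and consider the three quantities
\[
\sum_iX_iY_i,\qquad-\log\big(P_\calA(X^n)P_\calB(Y^n)\big)=n\sigma,\qquad-\log\Gamma(X^n,Y^n).
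\]
Each is a sum of $n$ increments with uniformly bounded conditional second moments. The conditional means of the increments are $c_i$, $h_i$, and at least $h_i-t^2/2$, respectively. By Chebyshev's inequality for martingales, with probability at least $\frac12$ each sum is within $O(\sqrt n)$ of the sum of its conditional means.

On this event $\sum_ih_i=n\sigma+O(\sqrt n)$. By \eqref{eq:twopoint}, the overlap is then at most
\[
C(m,-t)+\ell(2h(m)-\sigma)+O(n^{-1/2}).
\]
Also $\Gamma(X^n,Y^n)\le\e^{-n(\sigma-t^2/2)+O(\sqrt n)}$ on this event, so the event contains at least $\e^{n(\sigma-t^2/2)-O(\sqrt n)}$ pairs. Since $0<J\ell<1$, part (b) follows.

\section{Proof of Lemma \ref{lem:saddle}}\label{app:saddle}

Let $\omega(m,c):=2h(m)-I(m,c)$ be the entropy of $q_{m,c}$. If $q_{m,c}\propto\e^{\lambda(x+y)+\kappa xy}$, then
\begin{equation}
\partial_m\omega=-2\lambda,\qquad\partial_c\omega=-\kappa.\label{eq:grad}
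\end{equation}
The definition of $c_s$ says that $q_{m_s,c_s}(1,1)/q_{m_s,c_s}(-1,-1)=\e^{4K\eta}$. So $q_{m_s,c_s}$ has $\lambda=K\eta$, and its ratio to $q_{\eta,\rho}$ depends only on $xy$. Therefore $D(q_{m_s,c_s}\|q_{\eta,\rho})=d(c_s)$.

Put $\gamma:=D(q_{m_s,m_s^2}\|q_{\eta,\rho})$. Since $q_{\eta,\rho}$ is a product distribution, $E_s=D(\Pi_s\|\Pi)$ and $R_s=\E_{\Pi_s}[\imath]$, we have
\begin{equation}
d(c_s)=\gamma+I(m_s,c_s),\qquad E_s=\gamma+I(m_s,c'_s),\qquad R_s=J_0-Jc_s'-2h(m_s)-\gamma.\label{eq:ident}
\end{equation}

Differentiating \eqref{eq:tilt} at $s=0$ gives the expansion of $m_s$ in \eqref{eq:exp}. Hence $c_s-m_s^2=(1-\rho)^2(K-J)s+O(s^2)$. Also $\partial_cI(m_s,c_s')=-sJ$ by \eqref{eq:grad}. Thus $c_s=C(m_s,\xi_s)$ and $c_s'=C(m_s,-\xi_s')$, where
\[
\xi_s=(1-\rho)(K-J)s+O(s^2),\qquad\xi_s'=(1-\rho)Js+O(s^2).
\]
Since $\gamma=(m_s-\eta)^2/(1-\rho)+O(s^3)$, this also gives the expansion of $E_s$ in \eqref{eq:exp}. Moreover,
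\[
\delta=\tfrac12(\xi_s'^2-\xi_s^2)=\tfrac12(1-\rho)^2K(2J-K)s^2+O(s^3).
\]
If $2J>K$ and $s$ is small, then $\delta$ is positive and of order $s^2$, and $0<\xi_s<\sqrt{2E_s}$. We have $\mu(\xi_s)=m_s$, so \eqref{eq:ident} gives
\[
g(\xi_s)=Jc_s'+2h(m_s)-I(m_s,c_s)=J_0-R_s-d(c_s).
\]
It remains to show that $g$ is concave on $[0,\sqrt{2E_s}]$ and stationary at $\xi_s$.

\emph{Concavity.} Put $t(\xi)=\sqrt{\xi^2+2\delta}$. By the implicit function theorem, $g(\xi)=\Psi(c_s,\xi,t(\xi))$ for a function $\Psi$ that does not depend on $s$ and is analytic near $(\rho,0,0)$. At that point $\partial_t\Psi=-J(1-\rho)<0$. On $[0,\sqrt{2E_s}]$ we have $|t'|\le1$ and $t=O(s)$. Hence $t''=2\delta/t^3\ge k_0/s$ for a constant $k_0>0$. It follows that $g''=\partial_t\Psi\cdot t''+O(1)<0$ for small $s$.

\emph{Stationarity.} Since $\mu'(\xi)\ne0$, we may use $\mu$ as the variable. Write $c'(\mu)=C(\mu,-t)$. Then
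\[
g=Jc'(\mu)+\omega(\mu,c_s),\qquad\omega(\mu,c'(\mu))=\omega(\mu,c_s)-\delta.
\]
Differentiate the second identity at $\mu=m_s$, using \eqref{eq:tilt} and \eqref{eq:grad}. This gives
\[
-2(1+s)K\eta+sJ\,\frac{\mathrm dc'}{\mathrm d\mu}=-2K\eta,
\]
so $J\,\mathrm dc'/\mathrm d\mu=2K\eta$. Therefore $\mathrm dg/\mathrm d\mu=2K\eta-2K\eta=0$ at $m_s$. This completes the proof.

\begin{thebibliography}{99}
\bibitem{Wyner} A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, 1975.
\bibitem{YT18} L.~Yu and V.~Y.~F. Tan, ``Wyner's common information under R\'enyi divergence measures,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~5, 2018; arXiv:1709.02168.
\bibitem{YTcorr} L.~Yu and V.~Y.~F. Tan, ``Corrections to `Wyner's common information under R\'enyi divergence measures','' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~4, 2020.
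\bibitem{Yu24} L.~Yu, ``R\'enyi common information for doubly symmetric binary sources,'' arXiv:2407.06132, 2024.
\bibitem{Yu26} L.~Yu, ``Exact common information and exact channel synthesis for correlated discrete sources,'' arXiv:2609.24120, 2026.
\bibitem{YT20} L.~Yu and V.~Y.~F. Tan, ``On exact and $\infty$-R\'enyi common informations,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~6, 2020.
\bibitem{YT19} L.~Yu and V.~Y.~F. Tan, ``R\'enyi resolvability and its applications to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~3, 2019.
\bibitem{HPW} X.~He, S.~S. Pradhan, and A.~Winter, ``On the strong converse exponent and error exponent of the classical soft covering,'' arXiv:2409.18307.
\bibitem{Hayashi} M.~Hayashi, ``Exponential decreasing rate of leaked information in universal random privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, 2011.
\bibitem{PTM} M.~B. Parizi, E.~Telatar, and N.~Merhav, ``Exact random coding secrecy exponents for the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~1, 2017.
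\bibitem{GE} W.~Gu and M.~Effros, ``A strong converse for a collection of network source coding problems,'' in \emph{Proc. IEEE ISIT}, 2009.
\bibitem{TW} H.~Tyagi and S.~Watanabe, ``Strong converse using change of measure arguments,'' arXiv:1805.04625.
\bibitem{TaW} D.~Takeuchi and S.~Watanabe, ``Tight exponential strong converse for source coding problem with encoded side information,'' arXiv:2209.10275.
\bibitem{Wat} S.~Watanabe, ``Tight exponential strong converses for lossy source coding with side-information and distributed function computation,'' arXiv:2504.16380.
\bibitem{OPS} O.~Ordentlich, Y.~Polyanskiy, and O.~Shayevitz, ``A note on the probability of rectangles for correlated binary strings,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.
\bibitem{YTbook} L.~Yu and V.~Y.~F. Tan, ``Common information, noise stability, and their extensions,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~19, no.~2, 2022.
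\bibitem{Marton} K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~3, 1986.
\bibitem{BWO} Y.~Bai, X.~Wu, and A.~\"Ozg\"ur, ``Information constrained optimal transport: From Talagrand, to Marton, to Cover,'' arXiv:2008.10249.
\bibitem{vEH} T.~van Erven and P.~Harremo\"es, ``R\'enyi divergence and Kullback--Leibler divergence,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~7, 2014.
\bibitem{GS} M.~Gastpar and E.~Sula, ``Relaxed Wyner's common information,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2019.
\bibitem{EGK} A.~El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\end{thebibliography}

\end{document}
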